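# Open photon condensates outlive their ghost attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cumulant closure of the Lindblad equation for a dye-filled microcavity predicts that a photon Bose-Einstein condensate (BEC) is held on a long plateau by an unphysical "ghost" fixed point. It also predicts a phase transition, at population inversion, to a laser of infinite lifetime. We analyze the Lindblad equation without a closure. For a large number $M$ of molecules, the ghost and the laser form one analytic branch of physical, stable states. We prove that the photon number stays on this branch for a time at least exponential in $M$, while the condensate fraction decays as $e^{-t/\tau}$ with an explicit $\tau\propto M$. The ghost plateau of the closure lasts only $O(\ln M)$. An inequality valid at every $M$ shows that linear scaling is optimal, also for the laser. Finally, we find a pump window, possible only without inversion, in which the condensate sets in discontinuously and coexists with the dark cavity. There the relaxation time is bounded above and below by exponentials in $M$.

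---

Photons in a dye-filled microcavity can condense [1], but they do so in an open system, and the lifetime of the condensate amplitude is a dynamical question. Abouelela *et al.* [2] studied it by closing the moment hierarchy of the standard Lindblad model [3,4]. They found a plateau governed by a fixed point with condensate fraction $\nu>1$, and a transition at population inversion to a laser whose amplitude never decays. Janning *et al.* [5] extended this picture to several modes, using the same closure.

Other approaches suggest a different picture. Schawlow-Townes phase diffusion [6,7] has been obtained for photon condensates by approximate and numerical methods, without the coherent light-matter coupling that produces the ghost [8,9]. That coupling was introduced in Ref. [4], where steady states were studied by a phase-symmetric cumulant expansion. The rigorous laser theory of Hepp and Lieb [10] concerns times that stay fixed as $M\to\infty$.

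In this Letter, we control the untruncated dynamics, with both coherent and incoherent coupling, up to exponentially long times. The plateau turns out to be longer than that of Ref. [2] by a factor of order at least $M/\ln M$, and its lifetime is analytic at inversion. We also identify a regime in which a plateau does last for an exponentially long time and then decays. Proofs are given in the End Matter and the Supplemental Material.

*Model and formalism.—* The master equation of Ref. [2] is

$$
\partial_t\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\sum_{j=1}^M\Big(\Gamma_{\rm a}\mathcal D[a\sigma_j^+]+\Gamma_{\rm e}\mathcal D[a^\dagger\sigma_j^-]+\gamma_+\mathcal D[\sigma_j^+]+\gamma_-\mathcal D[\sigma_j^-]\Big)\rho, \tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$ and $H=\delta a^\dagger a+g_\beta\sum_j(a^\dagger\sigma_j^-+a\sigma_j^+)$. All rates and $g_\beta$ are positive. In the rate equations of Ref. [2], the detuning enters only through $\Gamma_{\rm a}/\Gamma_{\rm e}$. Accordingly, we set $\delta=0$ in $H$, except in Theorem 2.

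We write $\psi=\langle a\rangle$, $n=\langle a^\dagger a\rangle$ and $\nu=|\psi|^2/n$. As $M$ grows, we hold fixed $\kappa$, $\gamma_\pm$ and the collective couplings $g=\sqrt M g_\beta$, $A=M\Gamma_{\rm e}$, $B=M\Gamma_{\rm a}$. We abbreviate

$$
\gamma=\gamma_++\gamma_-,\quad p=\gamma_+/\gamma,\quad \Lambda=A+B,\quad \Delta=A-B-2\kappa,\quad c=4g^2/\Lambda. \tag{2}
$$

The letters $k$ and $C$ denote positive constants independent of $M$ and $t$, which may change from line to line.

*Equations of motion.—* Let $X=(z,s,m)$ be classical variables associated with the operators

$$
\hat z=\frac{a}{\sqrt M},\qquad \hat s=\frac1M\sum_j\sigma_j^-,\qquad \hat m=\frac1M\sum_j\sigma_j^+\sigma_j^-.
$$

The leading terms of the Heisenberg equations define a flow $\dot X=v(X)$:

$$
\begin{aligned}
\dot z&=hz/2-igs,\\
\dot s&=-igwz-Gs/2,\\
\dot m&=-2g\,{\rm Im}(z^*s)+\gamma(p-m)-(h+\kappa)x .
\end{aligned} \tag{3}
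$$

Here $x=|z|^2$ and $w=1-2m$. The net incoherent gain is $h=\Lambda m-B-\kappa$, and $G=\gamma+\Lambda x$ sets the molecular dephasing rate. We use this flow to construct observables, and do not assume that the evolving state factorizes.

*Fixed points and their stability.—* One fixed point of Eq. (3) is the dark state $(0,0,p)$. The others form rings, on which the phase of $z$ is arbitrary. They obey $s=-2igwz/G$, $hG=4g^2w$ and $\gamma(p-m)=\kappa x$. Since $2h=\Delta-\Lambda w$, these conditions give

$$
h=\frac{c\Delta}{G+2c},\qquad w=\frac{\Delta G}{\Lambda(G+2c)},\qquad p=P(x):=\frac{B+\kappa+h}{\Lambda}+\frac{\kappa x}{\gamma}. \tag{4}
$$

A ring is noninverted (a BEC) for $\Delta>0$ and inverted (a laser) for $\Delta<0$. It is linearly stable, apart from its neutral phase, if

$$
h<G,\qquad P'(x)=\frac\kappa\gamma-\frac{h}{G+2c}>0,\qquad \min(\kappa,2c)\le G . \tag{5}
$$

As $M\to\infty$, the ghost and laser fixed points of Ref. [2] both converge to Eq. (4). Their different stability in the closure comes from the extra variable $f=n-|\psi|^2$. The rate equations of Ref. [2] imply

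$$
\dot f=hf+Am. \tag{6}
$$

Factorizing $\langle a^\dagger\sigma^-\rangle$ has removed the coherent absorption from the equation for $f$, although that absorption cancels the gain $h$ in the equation for $\psi$. For $\Delta>0$, the stationary value $f=-Am/h$ is therefore negative and repelling. This is the ghost, with $\nu^{\rm G}-1=Am^{\rm G}/(n^{\rm G}h^{\rm G})\propto1/M$.

Consider a solution of the closure with $f\ge0$ that stays near the ghost, so that $h\ge h^{\rm G}/2$, $m\ge m^{\rm G}/2$ and $n\le2n^{\rm G}$. After a time $t$, Eq. (6) gives $f\ge n^{\rm G}(\nu^{\rm G}-1)(e^{h^{\rm G}t/2}-1)$. Since $f\le n$, the residence time is at most

$$
t_{\rm G}=\frac{2}{h^{\rm G}}\ln\Big(1+\frac{2}{\nu^{\rm G}-1}\Big)=O(\ln M). \tag{7}
$$

*Temporal dynamics and stabilization.—* The exact dynamics has a much longer plateau. By the *product state at* $X$ we mean the coherent state $|\sqrt Mz\rangle$ times $M$ copies of the molecular state with means $(s,m)$.

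**Theorem 1.** *Let a ring with values $\bar x>0$ and $\bar m$ satisfy Eq. (5). Start Eq. (1) in the product state at any physical point in the ring's basin of attraction under Eq. (3). Then there is a phase $\Theta_0$ such that, for all large $M$ and all $0\le t\le e^{kM}$,*

$$
\big\langle(a^\dagger a/M-\bar x)^2+(\hat m-\bar m)^2\big\rangle_t\le C\,(M^{-1}+e^{-kt}), \tag{8}
$$

$$
\Big|\psi(t)/\sqrt M-\sqrt{\bar x}\,e^{i\Theta_0}e^{-t/2\tau}\Big|\le C\,(M^{-1/2}+e^{-kt}). \tag{9}
$$

*With $h$ and $G$ evaluated on the ring,*

$$
\frac1\tau=\frac{G^2(2A\bar m-h)+4g^2G-2(A-B)Gh\bar x}{4M\bar x\,(G-h)^2}>0 . \tag{10}
$$

*The constants are locally uniform in the parameters. Equation (8) also holds for a linearly stable dark state, with $\bar x=0$ and $\bar m=p$.*

After an initial transient, therefore, $\nu(t)=e^{-t/\tau}+O(M^{-1/2})$. The photon number stays sharp long after $\psi$ has decayed. For $g\to0$, Eq. (10) reduces to the Schawlow-Townes rate $A\bar m/2n$. For $A,B\to0$, it reduces to the known two-level laser linewidth [7].

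No choice of parameters or preparation with $O(M)$ photons improves on $\tau\propto M$.

**Theorem 2.** *For every $M$, every $\delta$ and every initial state with finite photon-number moments,*

$$
|\psi(t)|^2\le\frac{n(t)+1/2}{1+t/T},\qquad T=4\Big(\frac{n_{\max}}{\kappa}+\frac M\gamma\Big), \tag{11}
$$

*where $n_{\max}=\sup_tn(t)\le\max\{n(0)+M,\ \gamma_+M/\min(\kappa,\gamma)\}$.*

Thus a macroscopic amplitude cannot live forever in the laser regime, nor for a time exponential in $M$ in the BEC regime.

Figure 2 of Ref. [2] uses $\kappa=2$, $\gamma_+=0.3$, $\gamma_-=5\times10^{-5}$, $B=5$, $g^2=0.02$ and $M=5\times10^9$, in its units. For every $\Gamma_{\rm e}\ge\Gamma_{\rm a}$, these values give $G>0.3$, $2c\le0.016$, $h<0.27$ and $P(0)<p$. Hence there is exactly one ring, and it satisfies Eq. (5). Evaluating Eqs. (7) and (10) for the three curves of that figure gives:

| $\log_{10}(\Gamma_{\rm a}/\Gamma_{\rm e})$ | $\bar m$ | Residence time in the closure | $\tau$ from Eq. (10) |
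|---|---|---|---|
| $-3.25$ | $7.9\times10^{-4}$ | $\lesssim3.2\times10^5$ | $2.1\times10^8$ |
| $-0.65$ | $0.26$ | $\lesssim2.5\times10^3$ | $1.9\times10^8$ |
| $-0.04$ | $0.66$ | infinite | $1.5\times10^8$ |

The last column is the leading order in $M$; we have not evaluated the error constants of Theorem 1.

*Phase diagram and transition to laser.—* On the inversion line $\Delta=0$ we have $h=0$ and $P'=\kappa/\gamma$. If $\min(\kappa,2c)<G$, as it is for the parameters above, Theorem 1 holds uniformly across this line. The ring and its lifetime are real analytic there, and $1/\tau=(A+4g^2/G)/(4M\bar x)$ on the line itself. The change of fixed points in Ref. [2] reflects the sign change of $h$ in Eq. (6). It does not occur on this branch of the exact dynamics.

The two regimes can differ in how they switch on. For $\Delta\le0$, the function $P$ is increasing, so the ring grows continuously from $x=0$. For $\Delta>0$, the coherent coupling is an absorber of strength $4g^2w/G$. The photons bleach this absorber by dephasing the molecules, which increases $G$. One molecular species then plays both roles in a laser with a saturable absorber [11].

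**Theorem 3.** *Suppose that*

$$
\frac{\kappa(\gamma+2c)}{\gamma}<\frac{c\Delta}{\gamma+2c}<\gamma, \tag{12}
$$

*and let $p$ lie in the nonempty interval $(p_*,p_0)$, where*

$$
\Lambda p_*=B+2\sqrt{\frac{c\Delta\kappa}{\gamma}}-\frac{2c\kappa}{\gamma},\qquad \Lambda p_0=B+\kappa+\frac{c\Delta}{\gamma+2c}. \tag{13}
$$

*Then Theorem 1 applies both to the dark state and to a noninverted condensate with*

$$
\bar x>x_*=\big(\sqrt{\gamma c\Delta/\kappa}-\gamma-2c\big)/\Lambda>0.
$$

*The photon-number distributions evolving from the product states at these two fixed points have the same limit as $t\to\infty$. For large $M$, the time $t_{\rm rel}$ after which their total variation distance stays below $1/2$ obeys*

$$
e^{kM}\le t_{\rm rel}\le e^{CM}. \tag{14}
$$

*For $\Delta\le0$, no ring coexists with a stable dark state.*

Thus at least one of the two states is a plateau that lasts exponentially long and then decays. For example, $\gamma=1$, $\kappa=0.1$, $A=100$, $B=1$ and $g^2=0.2$ give $p_*\approx0.0154$ and $p_0\approx0.0185$. The window requires $\kappa<\gamma$ and $\gamma_+<\gamma_-$, so it lies outside the regime $\gamma_-\ll\gamma_+$ considered in Ref. [2].

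*Conclusion.—* In the full Lindblad dynamics, the ghost corresponds to a physical condensate that connects analytically to the laser. Its photon number is stable for an exponentially long time, and its amplitude lives for the time (10), which has the optimal order in $M$. Without inversion, the model also supports a discontinuous onset with exponentially slow relaxation. We have not classified all attractors of Eq. (3), nor determined the stationary weights of the two states in Theorem 3. The multimode problem of Ref. [5] also remains to be treated without a closure.

## End Matter

Here we prove Theorems 2 and 3. The Heisenberg generator of Eq. (1) is denoted by $\mathcal L^*$, and sums over $L$ run over its jump operators, with their rates included. We write $|O|^2=O^\dagger O$ and use the standard identity

$$
\mathcal L^*(O^\dagger O)-(\mathcal L^*O^\dagger)O-O^\dagger\mathcal L^*O=\sum_L|[L,O]|^2 . \tag{A1}
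$$

*Charge balance.—* Let $N=M\hat m$ and $Q=a^\dagger a+N$. Only pump, decay and cavity loss change $Q$, so

$$
\mathcal L^*\phi(Q)=\gamma_+(M-N)[\phi(Q+1)-\phi(Q)]-(\kappa a^\dagger a+\gamma_-N)[\phi(Q)-\phi(Q-1)] . \tag{A2}
$$

The upward rate is at most $\gamma_+M$. The downward rate is at least $\mu Q$, where $\mu=\min(\kappa,\gamma_-)$. Taking powers for $\phi$ shows that initially bounded moments of $Q/M$ stay bounded, uniformly in $t$ and $M$. Taking $\phi(Q)=Q$ gives $\partial_t\langle Q\rangle=\gamma_+M-\gamma\langle N\rangle-\kappa n$, which implies the stated bound on $n_{\max}$.

These bounds also justify our manipulations with unbounded operators. Switch off the pump at $Q=Q_{\max}$ and work in the finite-dimensional space $Q\le Q_{\max}$. At fixed $M$ and $t$, each boundary term is at most a power of $Q_{\max}$ times the square root of the probability near the cutoff. It vanishes as $Q_{\max}\to\infty$.

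*Bound at finite size.—* The proof of Theorem 2 uses the fact that $Q$ lies in the span of the identity and the operators $L^\dagger L$. A condition of this kind is known to limit quantum metrology [12]. Explicitly,

$$
Q=\sum_Lc_LL^\dagger L+\text{const},
$$

with $c_L=1/\kappa$ for cavity loss, $1/\gamma$ for decay, $-1/\gamma$ for the pump, and zero otherwise. At all times,

$$
\sum_Lc_L^2\langle L^\dagger L\rangle\le n/\kappa+M/\gamma\le T/4 .
$$

Fix $t$ and put $O_u=e^{(t-u)\mathcal L^*}a$ for $0\le u\le t$. Then $\langle O_u\rangle_u=\psi(t)$, and $U(1)$ covariance gives $O_u=[O_u,Q]$. Define

$$
E_1(u)=\sum_L\langle|[L,O_u]|^2\rangle_u,\qquad E_2(u)=\sum_L\langle|[L,O_u^\dagger]|^2\rangle_u .
$$

Expanding $[O_u,L^\dagger L]=[O_u,L^\dagger]L+L^\dagger[O_u,L]$ and using the Cauchy-Schwarz inequality, we obtain

$$
|\psi(t)|^2\le\frac T4\big(\sqrt{E_1}+\sqrt{E_2}\big)^2\le\frac T2(E_1+E_2).
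$$

By Eq. (A1), $E_1+E_2=\partial_u\langle O_u^\dagger O_u+O_uO_u^\dagger\rangle_u$. This expectation equals $2n(t)+1$ at $u=t$ and is at least $2|\psi(t)|^2$ at $u=0$. Integration gives $t|\psi|^2\le T(n+1/2-|\psi|^2)$, which is Eq. (11). ∎

*Coexistence.—* We turn to Theorem 3. With $U=\gamma+2c+\Lambda x$, Eq. (4) reads

$$
\Lambda P=B-2c\kappa/\gamma+c\Delta/U+\kappa U/\gamma .
$$

Under Eq. (12), $\Delta>0$, the function $P$ is strictly convex, and $P'(0)<0$. Its minimum is $P(x_*)=p_*$, and $P(0)=p_0$. Since $0<m<1/2$ along the branch, $0<p_*<p_0<1/2$. For $p\in(p_*,p_0)$, the upper root of $P(x)=p$ has $P'>0$, $h<\gamma<G$ and $\kappa<\gamma<G$. It therefore satisfies Eq. (5).

At the dark state, $m$ relaxes at rate $\gamma$. Let $h_{\rm d}=\Lambda p-B-\kappa$. The linearization in $(z,s)$ has trace $(h_{\rm d}-\gamma)/2$ and determinant $g^2(1-2p)-\gamma h_{\rm d}/4$. The determinant decreases with $p$ and vanishes at $P(0)$. For $p<p_0$, it is positive, and Eq. (12) makes the trace negative. The dark state is thus stable. Applying Eq. (8) and Chebyshev's inequality to both states gives the lower bound in Eq. (14).

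For $\Delta\le0$, a ring requires $p>P(0)$. The determinant is then negative, so the dark state is unstable.

*Eventual relaxation.—* For the upper bound we adapt the contraction argument of Ref. [13]. Averaging over the global phase commutes with the dynamics and preserves photon statistics. We may therefore use states that commute with $Q$.

Let $\Phi$ be the evolution over unit time. By Eq. (A2), $\Phi^*Q\le\varrho Q+K$, with $\varrho=e^{-\mu}$ and $K=\gamma_+M$. Set $R=4K/(1-\varrho)$. For $q\le R$, the probabilities $\pi_q$ of the charge sectors obey

$$
\dot\pi_q\ge\mu(q+1)\pi_{q+1}-(\kappa R+\gamma M)\pi_q .
$$

Starting from any such sector, successive integration gives

$$
\pi_0(1)\ge\alpha:=e^{-\kappa R-\gamma M}\min(1,\mu)^R .
$$

The sector $Q=0$ contains a single state $|0\rangle$, so $\Phi\rho\ge\alpha|0\rangle\langle0|$ for these initial states.

Use the norm $\|D\|={\rm Tr}[(1+\beta Q)|D|]$, with $\beta=\alpha/2K$. Let $\rho_1,\rho_2$ be states of definite charges whose sum is $q$. Then

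$$
\|\Phi(\rho_1-\rho_2)\|\le\begin{cases}2-\alpha+\beta\varrho q,&q\le R,\\ 2+\beta q(1+\varrho)/2,&q>R.\end{cases}
$$

For large $M$, both bounds are at most $(1-\alpha/3)(2+\beta q)$.

Split the positive and negative parts of a traceless Hermitian $D$ into charge sectors, and pair them. This writes $D$ as a positive combination of such differences, with the weighted sum of $2+\beta q$ equal to $\|D\|$. Hence $\|\Phi D\|\le(1-\alpha/3)\|D\|$. The contraction gives a common stationary limit. Since $\alpha\ge e^{-CM}$ and the initial distance is $O(1)$, it also gives the upper bound in Eq. (14). ∎

## Supplemental Material

We derive the stability conditions (5) and prove Theorem 1.

### I. Stability analysis

For $z\ne0$, write $z=\sqrt x e^{i\theta}$ and $Z=2igs/z=y+2i\omega$. Equation (3) becomes

$$
\begin{aligned}
\dot x&=(h-y)x, & \dot m&=\gamma(p-m)-(h-y+\kappa)x,\\
\dot Z&=2g^2w-Z(G+h-Z)/2, & \dot\theta&=-\omega .
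\end{aligned} \tag{S1}
$$

On a ring, $y=h$ and $\omega=0$. Put $b=(G-h)/2$, which is positive by Eq. (5). In the linearization, $\omega$ decouples and obeys $\dot\omega=-b\omega$.

Let $Y=\Lambda\bar x=G-\gamma$ and $\xi=\delta x/\bar x$. The remaining perturbations, proportional to $e^{\lambda t}$, satisfy

$$
\begin{gathered}
\lambda\xi=\Lambda\,\delta m-\delta y,\qquad(\lambda+\gamma)\delta m=-\bar x(\lambda+\kappa)\xi,\\
(\lambda+G/2)\delta y=-4g^2\delta m-h(Y+\lambda)\xi/2 .
\end{gathered}
$$

Their characteristic polynomial is $\lambda^3+a_2\lambda^2+a_1\lambda+a_0$, with

$$
a_2=G+b,\qquad a_1=Gb+Y(\kappa+c),\qquad a_0=\gamma Y(G/2+c)P'(\bar x).
$$

All three coefficients are positive. Moreover,

$$
a_2a_1-a_0=\big[Gb(G+b)+Y\gamma h/2\big]+Y\big[\kappa(G/2+b)+c(G+b)-\kappa c\big].
$$

The first bracket is positive because $h\ge-2b$ and $Y\gamma\le G^2$. The second is positive if $\kappa\le G$ or $2c\le G$. By the Routh-Hurwitz criterion, the ring is an exponentially stable point in the variables $(x,m,y,\omega)$.

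### II. Exact phase-space dynamics

We use a Husimi representation, a standard tool of laser theory [7], without a Fokker-Planck truncation. Let $\epsilon=1/M$. Assign to each molecule a unit vector $e_j$, with normalized sphere measure $de_j$, and put $\Pi(e)=1+e\cdot\sigma$. Define

$$
{\rm Op}(F)=\int\frac{M\,d^2z}{\pi}\prod_jde_j\;F\;|\sqrt Mz\rangle\langle\sqrt Mz|\otimes\bigotimes_j\Pi(e_j).
$$

Then $\mathbb E_tF={\rm Tr}[\rho_t{\rm Op}(F)]$ is an expectation with respect to a probability density. This density is affine in each $e_j$ separately.

Let $r=3\epsilon\sum_je_j$, $s=(r_x-ir_y)/2$ and $m=(1+r_z)/2$. Then ${\rm Op}$ maps $X=(z,s,m)$ to $(\hat z,\hat s,\hat m)$. The variable $X$ takes values in $\Omega=\mathbb C\times\{|r|\le3\}$.

Multiplication by photon operators acts on $F$ by the exact rules

$$
\begin{aligned}
\hat z\,{\rm Op}(F)&={\rm Op}(zF),&\hat z^\dagger{\rm Op}(F)&={\rm Op}[(z^*-\epsilon\partial_z)F],\\
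{\rm Op}(F)\hat z^\dagger&={\rm Op}(z^*F),&{\rm Op}(F)\hat z&={\rm Op}[(z-\epsilon\partial_{z^*})F].
\end{aligned}
$$

Every $2\times2$ matrix satisfies $O=\int de\,\Pi(e)\,{\rm Tr}[O(1+3e\cdot\sigma)/2]$. A superoperator $\mathcal S$ on molecule $j$ therefore maps $F(z,r)$ to

$$
\int de\;{\rm Tr}\Big[\mathcal S(\Pi(e))\frac{1+3e_j\cdot\sigma}{2}\Big]\,F\big(z,r+3\epsilon(e-e_j)\big).
$$

These rules define $\mathcal G$ such that $\mathcal L^*{\rm Op}(F)={\rm Op}(\mathcal GF)$. Thus

$$
\partial_t\mathbb E_tF=\mathbb E_t\,\mathcal GF. \tag{S2}
$$

The operator $\mathcal G$ need not generate a classical Markov process. We use only the positivity of $\mathbb E_t$.

Each of the $M$ molecular contributions to $\mathcal G$ contains at most two derivatives $\epsilon\partial$ and a shift of length at most $6\epsilon$. Its coefficients are polynomial in $z,z^*,e,e_j$ and $\epsilon$. The cavity contribution is $M$ times an expression of the same type. Terms without derivatives of $F$ cancel, since each part of $\mathcal L^*$ annihilates the identity.

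Now expand in $\epsilon$. At leading order, each molecule is acted on by a Heisenberg generator with $\hat z$ replaced by $z$. This generator also annihilates the identity, so the part $-3\epsilon e_j$ of the shift drops out. The leading coefficient of $\nabla F$ is thus affine in each $e_j$, and its sum depends only on $X$. Taking $F$ linear identifies it as $v(X)$. For bounded $z$, Taylor's theorem gives

$$
|\mathcal GF-v\cdot\nabla F|\le C\epsilon\sup_{|X'-X|\le6\epsilon}\big(|\nabla F|+|\nabla^2F|\big)(X'). \tag{S3}
$$

For a fixed smooth $F$ of compact support, we need the next order as well. Its coefficients involve averages $M^{-1}\sum_j\phi(e_j)$ of polynomials $\phi$. Split each $\phi$ into its $L^2(de)$ projection onto affine functions and a remainder $\phi^\perp$. Because the density is affine in $e_j$, we have $\mathbb E_t[\phi^\perp(e_j)\phi^\perp(e_l)]=0$ for $j\ne l$. The average of $\phi^\perp$ thus has second moment $O(\epsilon)$ in every state. Consequently,

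$$
\mathcal GF=v\cdot\nabla F+\epsilon\,\mathcal G_1F+\mathcal R,\qquad\mathbb E_t|\mathcal R|\le C\epsilon^{3/2}. \tag{S4}
$$

Here $\mathcal G_1=v_1\cdot\nabla+\sum_{il}D_{il}\partial_i\partial_l$ is a real operator with coefficients polynomial in $X$.

The construction respects two symmetries of Eq. (1). One is the global phase rotation. The other, valid for $\delta=0$, is complex conjugation in the number basis followed by conjugation with $\prod_j\sigma_j^z$. It acts as the reflection $(z,s,m)\mapsto(z^*,-s^*,m)$. Both commute with $\mathcal G_1$.

### III. Trapping for an exponentially long time

Choose a smooth, phase-invariant function $d$ that vanishes on the ring and is positive elsewhere. Near the ring, let it equal the squared distance in $(x,m,y,\omega)$. Let it equal $1$ outside a compact neighborhood contained in the basin. On the basin, define

$$
V(X)=\int_0^\infty d(X(t))\,dt ,
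$$

where $X(t)$ solves Eq. (3) with $X(0)=X$. Set $V=\infty$ elsewhere.

Near an exponentially stable point, the deviation from that point decays exponentially, together with all its derivatives with respect to initial data. Hence $V$ is smooth on the basin, is comparable to $d$ near the ring, and obeys $v\cdot\nabla V=-d$.

The sublevel sets of $V$ in $\Omega$ are compact. Indeed, for given $z(t)$, the equations for $(s,m)$ are the Bloch equations of a two-level Lindblad equation. Their affine evolution preserves $|r|\le1$, and therefore also $|r|\le3$. Thus $|\dot z|\le C(1+|z|)$, and a bound on $V$ bounds the time needed to reach the compact neighborhood.

We now build an exponential barrier, in the spirit of classical exit-time estimates [14]. Let $X_0$ be the initial point, and choose $V_0$ and $\eta>0$ with $V_0-3\eta>V(X_0)$. Put $F=\zeta(V)$, where $\zeta$ increases from $0$ to $1$ and

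$$
\zeta'(u)\propto\chi(u-V_0)\,{\rm sech}[\vartheta M(u-V_0)] .
$$

Here $\chi\ge0$ is an even smooth cutoff, equal to $1$ on $[-\eta,\eta]$ and supported in $[-2\eta,2\eta]$. The normalizing factor is $O(M)$.

On the shell $|V-V_0|\le\eta/2$, we have $d\ge d_0>0$ and $|\zeta''|\le\vartheta M\zeta'$. Over a distance $6\epsilon$, the function $\zeta'(V)$ changes by at most a factor $e^{C\vartheta}$. Equation (S3) gives

$$
\mathcal GF\le\zeta'(V)\big[-d_0+C(\epsilon+\vartheta)e^{C\vartheta}\big]\le0
$$

for a small fixed $\vartheta$ and large $M$. Off this shell, all derivatives entering Eq. (S3) are $O(M^2e^{-\vartheta\eta M/4})$ and vanish outside a compact set. Hence $\mathcal GF\le e^{-kM}$ everywhere.

Initially, $z$ is Gaussian with variance $\epsilon$, and $r$ is an average of independent bounded vectors. Gaussian and Hoeffding bounds give $\mathbb E_0F\le e^{-kM}$. Since $F\ge1/2$ for $V\ge V_0$, Eq. (S2) yields

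$$
\mathbb P_t(V\ge V_0)\le2(1+t)e^{-kM}. \tag{S5}
$$

For the rest of the proof, take $t\le e^{kM/2}$, so that this probability is exponentially small.

For a smooth function $\phi$ on the basin, let $\tilde\phi$ denote $\phi$ cut off smoothly between the levels $V_0+1$ and $V_0+2$. By Eq. (S3), $\mathcal G\tilde\phi$ is uniformly bounded. On $V\le V_0$, we have $d\ge kV$. Equations (S3) and (S5) then give

$$
\partial_t\mathbb E_t\tilde V\le-k\,\mathbb E_t\tilde V+C\epsilon,\qquad\text{so}\qquad\mathbb E_t\tilde V\le C(\epsilon+e^{-kt}). \tag{S6}
$$

The region $V\ge V_0$ contributes exponentially little to any polynomial moment. This follows from Eq. (S5), the Cauchy-Schwarz inequality and the moment bounds from Eq. (A2). Finally,

$$
{\rm Op}\big[(|z|^2-\bar x)^2+(m-\bar m)^2\big]\ge(a^\dagger a/M-\bar x)^2+(\hat m-\bar m)^2-2\bar x\epsilon .
$$

This proves Eq. (8). For a stable dark state, the same proof applies with $d$ locally equal to the squared distance from that point.

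### IV. Decay of the amplitude

Near the ring, define the asymptotic phase [15] by

$$
\Theta=\theta-\int_0^\infty\omega(t)\,dt,
$$

and extend it to the basin as a constant along trajectories. Then $e^{i\Theta}$ is smooth, and $v\cdot\nabla\Theta=0$. The phase $\Theta$ shifts under global rotations and is odd under the reflection.

Consider the ring point $\bar X$ with $z=\sqrt{\bar x}$ and $s=-ih\sqrt{\bar x}/2g$. The reflection fixes this point, so $\mathcal G_1\Theta(\bar X)=0$. By rotation covariance, on the whole ring,

$$
\mathcal G_1e^{i\Theta}=-\lambda_0e^{i\Theta},\qquad\lambda_0=(\nabla\Theta\cdot D\nabla\Theta)(\bar X). \tag{S7}
$$

To first order at $\bar X$, we have $\Theta=\theta-\omega/b$, or

$$
\Theta=\frac{\ell}{(G-h)\sqrt{\bar x}},\qquad\ell=G\,{\rm Im}\,z-2g\,{\rm Re}\,s . \tag{S8}
$$

In particular, $v\cdot\nabla\ell$ vanishes to second order there.

To find $\lambda_0$, we evaluate one expectation in two ways, using the product state at $\bar X$. This state is physical, because $(s,m)$ is the unique stationary solution of the Bloch equations at fixed $z$. Let $\hat\ell={\rm Op}(\ell)$, and note that ${\rm Op}(\ell^2)=\hat\ell^2+\text{const}$.

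Centered collective variables are $O(\epsilon^{1/2})$ in every moment of this state. The expansion (S4), applied to the polynomial $\ell^2$, therefore gives

$$
\langle\mathcal L^*\hat\ell^2\rangle=2\epsilon\,\nabla\ell\cdot D\nabla\ell+O(\epsilon^{3/2}).
$$

On the other hand, $\mathcal L^*\hat\ell$ is a polynomial in centered collective operators whose constant and linear coefficients are $O(\epsilon)$. Thus $\langle\{\hat\ell,\mathcal L^*\hat\ell\}\rangle=O(\epsilon^{3/2})$. Equation (A1) now gives

$$
2\,\nabla\ell\cdot D\nabla\ell=\lim_{M\to\infty}M\sum_L\langle|[L,\hat\ell]|^2\rangle . \tag{S9}
$$

The required commutators are

$$
[a,\hat\ell]=\frac{iG}{2\sqrt M},\qquad[\sigma_j^\pm,\hat\ell]=\mp\frac{g\sigma_j^z}{M},
$$

$$
[a^\dagger\sigma_j^-,\hat\ell]=\frac{iG\sigma_j^-/2+g\hat z^\dagger\sigma_j^z}{\sqrt M},\qquad[a\sigma_j^+,\hat\ell]=\frac{iG\sigma_j^+/2-g\hat z\sigma_j^z}{\sqrt M}.
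$$

Cavity loss, pump with decay, emission and absorption contribute to Eq. (S9), respectively,

$$
\frac{\kappa G^2}{4},\qquad\gamma g^2,\qquad A\Big(\frac{G^2\bar m}{4}+g^2\bar x-\frac{Gh\bar x}{2}\Big),\qquad B\Big(\frac{G^2(1-\bar m)}{4}+g^2\bar x+\frac{Gh\bar x}{2}\Big).
$$

Each term is nonnegative by Eq. (S9), and the first is positive. Add them and use $\kappa+A\bar m+B(1-\bar m)=2A\bar m-h$. Equations (S7)–(S9) then give $\epsilon\lambda_0=1/2\tau$, with $\tau$ as in Eq. (10).

It remains to integrate in time. Let $\phi=e^{i\Theta}$. On $V\le V_0$, smoothness and Eq. (S7) imply $|\mathcal G_1\phi+\lambda_0\phi|\le C\sqrt V$. Equations (S4)–(S6) therefore give

$$
\Big|\partial_t\mathbb E_t\tilde\phi+\frac{1}{2\tau}\mathbb E_t\tilde\phi\Big|\le C\epsilon\,(\epsilon^{1/2}+e^{-kt}).
$$

Initially, $\mathbb E_0\tilde\phi=e^{i\Theta_0}+O(\epsilon^{1/2})$, where $\Theta_0=\Theta(X_0)$. Since $\tau\propto1/\epsilon$, variation of constants yields

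$$
\mathbb E_t\tilde\phi=e^{i\Theta_0}e^{-t/2\tau}+O(\epsilon^{1/2}),
$$

uniformly over the exponentially long interval. Also, $|z-\sqrt{\bar x}\,\phi|\le C\sqrt V$ on $V\le V_0$, and $\mathbb E_tz=\psi/\sqrt M$. Equations (S5) and (S6) now give Eq. (9).

The functions $V$ and $\Theta$, and their derivatives on the compact sets used above, depend continuously on the parameters. The constants are therefore locally uniform, including at $\Delta=0$. This completes the proof of Theorem 1. ∎
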